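\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amsfonts,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\chP}{\chi_{\mathrm{P}}}
\newcommand{\chDP}{\chi_{\mathrm{DP}}}
\newcommand{\chDPP}{\chi_{\mathrm{DPP}}}
\newcommand{\pth}[1]{\left(#1\right)}

\title{Painting clique-free graphs with Shearer's polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the online form of the Alon--Krivelevich--Sudakov conjecture: for every graph $F$, the $F$-free graphs of maximum degree $\Delta$ have paint number, and even DP-paint number, $O_F(\Delta/\ln\Delta)$. This is optimal up to a constant factor whenever $F$ contains a cycle. For clique-free graphs, the best previous bounds were of the form $(1-o(1))\Delta$. Painter's strategy maximises Shearer's polynomial over a space of weighted partial colourings, and we analyse it with the local weight adjustment lemma from OpenAI's recent proof of the offline conjecture. We also show, without that lemma, that for fixed $r\ge2$ the largest DP-paint number of an $r$-colourable graph of maximum degree $\Delta$ has order $\Delta/\ln\Delta$.
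\end{abstract}

\maketitle

\section{Introduction}

A \emph{cover} of a graph $G$ is a graph $H$ whose vertex set is the disjoint union of independent sets $L(v)$, $v\in V(G)$, such that the edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. We call $L(v)$ the \emph{list} of $v$, its elements \emph{entries}, and $v$ their \emph{owner}. Lists may be empty.

In the \emph{DP-painting game} of Kim, Kostochka, Li and Zhu \cite{KKLZ20}, each vertex of $G$ starts with $k$ tokens. In each round, Lister presents a non-empty cover of $G$, and pays for it by removing $|L(v)|$ tokens from each vertex $v$. Painter answers with an independent set $I$ of that cover, and the owners of the entries of $I$ become \emph{coloured}. She wins if every vertex is coloured by the time the tokens run out. The \emph{DP-paint number} $\chDPP(G)$ is the least $k$ for which she has a winning strategy. If Lister must present induced subgraphs of $G$, with lists of size at most $1$, we obtain the \emph{paint number}, or online list chromatic number, $\chP(G)$ of Schauz \cite{Sch09} and Zhu \cite{Zhu09}. If he must spend all the tokens in the first round, we obtain the \emph{DP-chromatic number} $\chDP(G)$ of Dvo\v r\'ak and Postle \cite{DvPo18}. Thus $\chDPP(G)$ is at least $\chP(G)$ and $\chDP(G)$, each of which is at least the list chromatic number. Greedy play shows that $\chDPP(G)\le\Delta+1$ if $G$ has maximum degree $\Delta$.

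Offline, a forbidden subgraph saves a logarithmic factor over the greedy bound. Johansson \cite{Joh96} proved that $O(\Delta/\ln\Delta)$ colours suffice for triangle-free graphs, and $O_r(\Delta\ln\ln\Delta/\ln\Delta)$ for $K_r$-free graphs; see \cite{Mol19,Ber19} for sharper constants and for DP-colouring. Alon, Krivelevich and Sudakov \cite{AKS99} conjectured that $O_F(\Delta/\ln\Delta)$ colours suffice whenever a fixed graph $F$ is excluded as a subgraph. This was recently proved by OpenAI \cite{OAI26}, for the DP-chromatic number.

Much less is known online. Each of those proofs works with lists that are fixed in advance, whereas Lister may react anywhere in the graph to any choice that Painter makes. Bernshteyn and Lee \cite{BeLe23} proved that $\chDPP(G)\le\Delta-\Omega(\sqrt\Delta)$ if $G$ has bounded chromatic number. Bradshaw and Zeng \cite{BrZe24} asked how large the online parameters of an $r$-colourable graph can be, and proved that
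\[
\chP(G)\le\pth{1-\frac1{4r+1}}\Delta+2
\qquad\text{and}\qquad
\chDPP(G)\le\Delta-\Omega_r\pth{\sqrt{\Delta\ln\Delta}}.
\]
Combined with \cite{OAI26}, their first inequality gives $\chP(G)\le\Delta-\Omega(\ln\Delta)$ when the clique number is bounded. We know of no bound $o(\Delta)$ for clique-free graphs in the literature. Our main theorem shows that the offline order of magnitude persists in the most general of these games.

\begin{thm}\label{thm:main}
For every $r\ge3$ there is a constant $C_r$ such that every $K_r$-free graph $G$ of maximum degree $\Delta\ge2$ satisfies
\[\chDPP(G)\le C_r\frac{\Delta}{\ln\Delta}.\]
\end{thm}

There are graphs of arbitrarily large girth and maximum degree at most $\Delta$ whose chromatic number has order $\Delta/\ln\Delta$ \cite{Bol78}. So Theorem~\ref{thm:main} is tight up to the value of $C_r$, for $\chP$ as well as for $\chDPP$. Bradshaw \cite{Bra22} raised the question of whether $\chDPP$ is bounded by a linear function of $\chDP$. The second part of the next statement answers it for regular graphs with a forbidden subgraph.

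\begin{corollary}\label{cor:F}
Let $F$ be a graph, and let $G$ be a graph of maximum degree $\Delta\ge2$ with no subgraph isomorphic to $F$. Then $\chP(G)\le\chDPP(G)=O_F(\Delta/\ln\Delta)$. If $G$ is regular, then $\chDPP(G)=O_F(\chDP(G))$.
\end{corollary}

\begin{proof}
The graph $G$ is $K_r$-free for $r=\max\{3,|V(F)|\}$, so Theorem~\ref{thm:main} applies. Bernshteyn \cite{Ber16} proved that a graph of average degree $d\ge2e$ has DP-chromatic number at least $(d/2)/\ln(d/2)$. This gives the second statement when $\Delta\ge6$, and the greedy bound gives it otherwise.
\end{proof}

In Section~\ref{sec:proof}, we prove Theorem~\ref{thm:main}. Painter attaches a potential to each vertex, and keeps the vector of potentials inside the region where Shearer's form of the Local Lemma \cite{She85} applies. Shearer's polynomial is affine under local changes, so it suffices to control the first-order drift of each potential. This property was used by Harvey, Srivastava and Vondr\'ak \cite[Section~4]{HSV18} to round the variables of a fixed Local Lemma instance.

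Several other ingredients also come from earlier work. We take from \cite{OAI26} the treatment of triangles, which is Lemma~\ref{lem:adjust} below and the only result that our proof of Theorem~\ref{thm:main} quotes from the colouring literature. Our potential contains the combination of weight, entropy and edge mass used there, which goes back to Johansson. Arguing through an extremal choice of weights follows Martinsson and Steiner \cite{MaSt25}. The trade-off between colouring a vertex and colouring many of its neighbours is the principle of local occupancy \cite{DKPS20}.

In Section~\ref{sec:chromatic}, we determine the order of the largest DP-paint number of an $r$-colourable graph. That result does not depend on \cite{OAI26}.

\section{Proof of the main result}\label{sec:proof}

Let $D$ be a graph on a finite set $V$. For $p\in[0,\infty)^V$ and $S\subseteq V$, let
\[
Z_S(p)\coloneqq\sum_{\substack{J\subseteq S\\ J\text{ independent in }D}}\ \prod_{v\in J}(-p_v),
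\qquad Z\coloneqq Z_V .
\]
We say that $p$ is \emph{safe} if $Z_S(p)>0$ for every $S\subseteq V$. The following facts are standard (see \cite{She85,ScSo05,HSV18}), and we include their proofs.

\begin{lemma}\label{lem:shearer}
Let $D$ have maximum degree at most $\Gamma$, and let $p,p'\in[0,\infty)^V$.
\begin{enumerate}[(a)]
\item If $p_v\le1/(4\Gamma+4)$ for every $v$, then $p$ is safe.
\item If $p$ is safe, then $p_v<1$ and $\frac{\partial Z}{\partial p_v}(p)<0$ for every $v$, and $Z_S(p)\ge Z(p)$ for every $S$.
\item If $p$ is safe and $p'\le p$ coordinatewise, then $p'$ is safe and $Z(p')\ge Z(p)$.
\item If $p$ is safe, $p'$ agrees with $p$ outside a clique of $D$, and $\langle\nabla Z(p),p'-p\rangle>0$, then $p'$ is safe and $Z(p')>Z(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in S$ we have
\begin{equation}\label{eq:rec}
Z_S=Z_{S\setminus\{v\}}-p_vZ_{S\setminus N_D[v]}.
\end{equation}
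Together with $Z_{\{v\}}=1-p_v$, this gives (b). For (a), let $\beta\coloneqq1/(2\Gamma+2)$. We show by induction on $|S|$ that $Z_S\ge(1-\beta)Z_{S\setminus\{v\}}>0$ for every $v\in S$. At most $\Gamma$ applications of the induction hypothesis give
\[Z_{S\setminus\{v\}}\ge(1-\beta)^\Gamma Z_{S\setminus N_D[v]}\ge\tfrac12Z_{S\setminus N_D[v]}>0.\]
Hence $Z_S\ge(1-2p_v)Z_{S\setminus\{v\}}\ge(1-\beta)Z_{S\setminus\{v\}}$ by \eqref{eq:rec}.

For (c) and (d), let $p^\theta\coloneqq(1-\theta)p+\theta p'$ for $\theta\in[0,1]$. In (c), the function $\theta\mapsto Z(p^\theta)$ is non-decreasing as long as $p^\theta$ is safe, by (b). In (d), it is affine and strictly increasing, because an independent set meets a clique at most once. Suppose that $\theta_0>0$ is the least value for which $p^{\theta_0}$ is not safe. In both cases, $Z_S(p^\theta)\ge Z(p^\theta)\ge Z(p)>0$ for every $S$ and every $\theta<\theta_0$. By continuity $p^{\theta_0}$ is safe, a contradiction. So the whole segment is safe, and the inequalities follow.
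\end{proof}

We next state the result that we need from \cite{OAI26}. Let $H$ be a cover, and write $N(i)$ for the neighbourhood of an entry $i$ in $H$. For weights $w$ on the entries, write $w(X)\coloneqq\sum_{i\in X}w_i$ and
\[
s_i\coloneqq w(N(i)),\qquad d_i\coloneqq w_is_i,\qquad
t_i\coloneqq w_i\sum_{j\in N(i)}w_j\,w(N(i)\cap N(j)).
\]
Suppose that the weights are positive and that $s_i\le\Lambda$ for every $i$. Let $\varphi(m)\coloneqq m\ln m-m+1$, with $\varphi(0)=1$. There are two kinds of \emph{operations}, each with a \emph{support} and a \emph{cost vector} $g$.
\begin{itemize}
\item A \emph{multiplication} has a non-empty support $J\subseteq V(H)$ and multipliers $m_i\ge0$, with $m_i=1$ outside $J$. Its cost is
\[g_i\coloneqq w_i\varphi(m_i)+\sum_{j\in N(i)}w_iw_j(m_i-1)(m_j-1).\]
\item The \emph{drop} of an entry $i$ has support $\{i\}$. Its cost is $g_i\coloneqq\Lambda w_i-d_i$ at $i$, it is $g_j\coloneqq-w_iw_j$ at each $j\in N(i)$, and it is $0$ elsewhere.
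\end{itemize}
A \emph{$B$-adjustment} is a finite family of operations $\pi$, with supports $J_\pi$, costs $g^\pi$ and \emph{rates} $\rho_\pi\ge0$, such that every entry $i$ satisfies
\begin{equation}\label{eq:adjust}
t_i+\sum_\pi\rho_\pi g_i^\pi\le Bd_i
\qquad\text{and}\qquad
\sum_{\pi\,:\,i\in J_\pi}\rho_\pi\le\Lambda^4 .
\end{equation}
The following is the local weight adjustment lemma of \cite[Section~2]{OAI26}, applied to the partition of a cover into its lists.

\begin{lemma}[OpenAI, 2026]\label{lem:adjust}
For every $r\ge4$ there are constants $A,B,\Lambda_r>0$ such that the following holds. Let $\Lambda\ge\Lambda_r$ and $\ell\coloneqq\ln(8\Lambda)$. Every $K_r$-free cover with positive weights satisfying $s_i\le\Lambda$ for all $i$ has a $B$-adjustment in which each support lies in a ball of radius $\lceil4\ell\rceil+10$, each support meets each list in at most $\lceil e^{40\ell^2}\rceil$ entries, and each multiplier is at most $e^{A\ell^2}$.
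\end{lemma}

We say that an adjustment has \emph{range at most $M$} if each support lies in a ball of radius at most $M$ and meets each list in at most $M$ entries, and each multiplier is at most $M$. Our task is to turn adjustments into a strategy for Painter.

\begin{prop}\label{prop:main}
There is an absolute constant $\Delta_0$ such that the following holds for all $\Delta\ge\Delta_0$ and $B\ge0$. Let $\Lambda\coloneqq\frac54\ln\Delta$ and $M\coloneqq\Delta^{1/100}$, and let $G$ be a graph of maximum degree at most $\Delta$. Suppose that every cover of $G$, with any positive weights satisfying $s_i\le\Lambda$ for all $i$, has a $B$-adjustment of range at most $M$. Then
\[\chDPP(G)\le\left\lceil 80000\,(B+2)\frac{\Delta}{\ln\Delta}\right\rceil.\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $r\ge4$ and, by the greedy bound, that $\Delta$ is large in terms of $r$. A clique in a cover of $G$ has distinct and pairwise adjacent owners, so every cover of $G$ is $K_r$-free. When $\Lambda=\frac54\ln\Delta$, the three bounds in Lemma~\ref{lem:adjust} are $\Delta^{o(1)}$. So Proposition~\ref{prop:main} applies, with $B$ depending only on $r$.
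\end{proof}

Before proving Proposition~\ref{prop:main}, we outline how Painter plays one round. She considers \emph{states}, which are independent sets of the cover together with weights on the entries that remain available. Each state has a vector of potentials $\Phi$.
\begin{enumerate}[(i)]
\item She finds a state with empty independent set whose weights pay for the tokens just removed, so that $\Phi$ is safe.
\item Among the states where $\Phi$ is safe, she chooses one that maximises $Z(\Phi)$.
\item She plays the independent set of that state.
\end{enumerate}
The heart of the proof is that a state with a non-zero weight can always be improved. Hence the chosen state has no weight left, and its potentials depend only on the new position of the game.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $k$ be the claimed bound. We may assume that $k\le\Delta$, so every list has at most $\Delta$ entries. Whenever we need $\Delta$ to be large, the threshold is independent of $G$ and $B$. Fix
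\[
b\coloneqq\Delta^{-9/10},\qquad
c\coloneqq\frac1{4(B+2)\Lambda},\qquad
\eps\coloneqq\frac1{400(B+2)},\qquad
a\coloneqq\frac{\eps b\ln\Delta}{100},
\]
and note that $ak\ge2b\Delta$. Let $D$ be the graph on $V(G)$ in which two distinct vertices are adjacent if their distance in $G$ is at most $2M+4$. Its maximum degree is at most $\Gamma\coloneqq\Delta^{2M+5}$.

Between rounds, let $U$ be the set of uncoloured vertices, and let $\tau_v$ be the number of tokens removed from $v$ so far. Define
\begin{equation}\label{eq:p}
p_v\coloneqq\exp\bigl(a(\tau_v-k)+b\,|N_G(v)\cap U|\bigr)\quad\text{if }v\in U,
\qquad p_v\coloneqq0\quad\text{otherwise}.
\end{equation}
We show that Painter can keep $p$ safe with respect to $D$. This wins the game, since an uncoloured vertex with $\tau_v=k$ would have $p_v\ge1$. Initially $p_v\le e^{-b\Delta}=e^{-\Delta^{1/10}}\le1/(4\Gamma+4)$, so $p$ is safe by Lemma~\ref{lem:shearer}(a).

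Suppose that $p$ is safe and that Lister presents a cover $H$. We discard the lists of the vertices outside $U$. Throughout the round, $U$, $\tau$ and $p$ keep their values from before the round.

\medskip\noindent\emph{States.}
Let $I$ be an independent set of $H$ with at most one entry in each list. A vertex $v$ is \emph{open} if $v\in U$ and $L(v)\cap I=\varnothing$. A \emph{state} $\sigma=(I,y,\zeta)$ consists of such a set $I$, a number $\zeta_v\ge1$ for each open vertex $v$, and a number $y_i\ge0$ for each entry $i$. We require that $y_i=0$ if $i$ has a neighbour in $I$ or if its owner is not open.

Set $w_i\coloneqq y_i/\zeta_v$ if $i$ has an open owner $v$, and $w_i\coloneqq0$ otherwise. The quantities $s_i,d_i,t_i$ refer to these weights $w$. Write $Y_v\coloneqq y(L(v))$ and $W_v\coloneqq w(L(v))$, and let
\[
h(y)\coloneqq y\ln(1+\Delta^2y),\qquad
\gamma_i\coloneqq\Lambda y_i-h(y_i)-y_is_i,\qquad
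\eta_v\coloneqq c\sum_{i\in L(v)}\gamma_i .
\]
Let $Q_v\coloneqq\exp(\zeta_v-1-\eta_v)$ if $v$ is open, and $Q_v\coloneqq0$ otherwise. Finally, let
\[
R_v\coloneqq\sum_{u\in N_G(v)}Q_u,\qquad
\Phi_v\coloneqq Q_v\exp\bigl(a(\tau_v+|L(v)|-k)+bR_v\bigr).
\]
Informally, $Q_v$ estimates the chance that $v$ is still uncoloured at the end of the round. A vertex with a heavy list is likely to be coloured early, so its entries obstruct their neighbours less than their weights $y_i$ suggest. The discount $\zeta_v$ accounts for this.

A state is \emph{tidy} if $\gamma_i\ge0$ for every entry $i$ and $Q_v\le1$ for every vertex $v$. In a tidy state, $y_i>0$ implies $\ln(1+\Delta^2y_i)+s_i\le\Lambda$. Therefore
\begin{equation}\label{eq:tidy}
w_i\le y_i\le\Delta^{-3/4},\qquad
W_v\le Y_v\le\Delta^{1/4},\qquad
s_i\le\Lambda\ \text{ whenever }y_i>0 .
\end{equation}
Moreover $\zeta_v\le1+\eta_v\le1+c\Lambda Y_v$, so the tidy states form a compact set.

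\begin{claim}\label{cl:tidy}
For every state $\sigma$ there is a tidy state $\sigma'$ with $\Phi(\sigma')\le\Phi(\sigma)$.
\end{claim}

First set $y_i$ to $0$ for every entry $i$ with $\gamma_i<0$. No $s_j$ increases, so no $\gamma_j$ decreases, and all the $\gamma_j$ are now non-negative. Then, for every vertex $v$ with $Q_v>1$, set $y$ to $0$ on $L(v)$ and set $\zeta_v$ to $1$. These vertices now have $Q_v=1$, and no $\gamma_j$ outside their lists has decreased. The resulting state is tidy and no $Q_v$ has increased, which proves the claim.

\begin{claim}\label{cl:start}
There is a state $\sigma$ with $\Phi(\sigma)\le p$.
\end{claim}

Take $I=\varnothing$, and make $\zeta$ a function of $y$ by setting $\zeta_v\coloneqq1+\eps Y_v$. Let $\psi\colon[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac1{100}\ln\Delta]$ and to $0$ on $[\frac1{50}\ln\Delta,\infty)$. Each $s_i$ is a continuous function of $y$. By Brouwer's fixed point theorem, there is $y\in[0,\Delta^{-4/5}]^{V(H)}$ such that $y_i=\Delta^{-4/5}\psi(s_i)$ for every $i$. If $y_i>0$, then
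\[
\frac{\gamma_i}{y_i}\ge\Lambda-\ln(1+\Delta^{6/5})-\frac{\ln\Delta}{50}\ge\frac\Lambda{50}.
\]
So every $v\in U$ has $\eta_v\ge2\eps Y_v$, and hence
\[
\ln Q_v\le-\eps Y_v
\qquad\text{and}\qquad
1-Q_v\ge\frac{\eps Y_v}{1+\eps Y_v}=\eps W_v .
\]
Each entry $i$ has $y_i=\Delta^{-4/5}$ or $s_i>\frac1{100}\ln\Delta$. In both cases $\eps(y_i+bs_i)\ge a$. Since the edges between two lists form a matching, we also have $\sum_{u\in N_G(v)\cap U}W_u\ge\sum_{i\in L(v)}s_i$. Thus, for $v\in U$,
\[
\ln\frac{\Phi_v}{p_v}
=a|L(v)|+\ln Q_v-b\sum_{u\in N_G(v)\cap U}(1-Q_u)
\le a|L(v)|-\eps\sum_{i\in L(v)}(y_i+bs_i)\le0 .
\]
Outside $U$, both $\Phi$ and $p$ vanish. This proves the claim.

\medskip\noindent\emph{Moves.}
Fix a tidy state $\sigma$. The entries with $y_i>0$ induce a cover of $G$ on which the weights $w$ are positive and satisfy $s_i\le\Lambda$. Choose a $B$-adjustment of range at most $M$ for that cover. We define \emph{moves} $\pi$, each of which has a rate $\rho_\pi$, \emph{touches} a set $T_\pi$ of entries, and leads from $\sigma$ to another state.
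\begin{itemize}
\item For each entry $z$ with $y_z>0$, say $z\in L(u)$, the \emph{selection} of $z$ has rate $w_z$. It adds $z$ to $I$ and sets $y$ to $0$ on $T_\pi\coloneqq L(u)\cup N(z)$. We say that it \emph{colours} $u$.
\item Each operation of the adjustment is a move with the same rate, and $T_\pi$ is its support. A multiplication replaces each $y_i$ by $m_i^\pi y_i$. The drop of $i$ sets $y_i$ to $0$.
\end{itemize}
Moves do not change $\zeta$ on the vertices that remain open. We also define a curve of states $\sigma(\theta)=(I,y+\theta\dot y,\zeta+\theta\dot\zeta)$, for small $\theta\ge0$, by
\[
\dot y_i\coloneqq y_i\Bigl(s_i-\sum_{\pi\text{ multiplication}}\rho_\pi(m_i^\pi-1)\Bigr),
\qquad
\dot\zeta_v\coloneqq\begin{cases}-Y_v&\text{if }\zeta_v>1,\\0&\text{if }\zeta_v=1.\end{cases}
\]
Since $W_v=Y_v/\zeta_v$, every open vertex $v$ satisfies
\begin{equation}\label{eq:zeta}
-\dot\zeta_v/\zeta_v\le W_v\qquad\text{and}\qquad\dot\zeta_v-W_v\le-Y_v .
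\end{equation}
For a function $F$ of the state, let $\dot F$ be its derivative along this curve at $\theta=0$, and let $\delta_\pi F$ be its change under the move $\pi$. Write
\[
\cL F\coloneqq\dot F+\sum_\pi\rho_\pi\,\delta_\pi F,
\qquad
\cL_vF\coloneqq\dot F+{\sum_\pi}^{v}\rho_\pi\,\delta_\pi F,
\]
where $\sum^v$ runs over the moves that do not colour $v$. The moves that colour $v$ have total rate $W_v$.

\begin{claim}\label{cl:drift}
Every open vertex $v$ satisfies $\cL_v\eta_v\ge-Y_v/4$.
\end{claim}

Entries with $y_i=0$ keep that value under all moves and along the curve. So fix $i\in L(v)$ with $y_i>0$. We first account for the curve, the selections and the multiplications. Until we come to the drops, sums over $\pi$ run over the multiplications.

A selection that does not colour $v$ changes $y_i$ only if it selects an entry of $N(i)$. These selections have total rate $s_i$, and they multiply $y_i$ by $0$. So $\dot y_i$ cancels the total rate of change of $y_i$ under selections and multiplications, and the term $\Lambda y_i$ contributes nothing. Next, $h''(y)=(2\Delta^{-2}+y)/(\Delta^{-2}+y)^2\le1/y$, so $y\ln y-h(y)$ is convex. Hence
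\[h(my)-h(y)-(m-1)yh'(y)\le y\varphi(m)\qquad\text{for all }m\ge0.\]
The contribution to $\cL_vh(y_i)$ is therefore at most
\begin{equation}\label{eq:entropy}
y_i\Bigl(s_i+\sum_\pi\rho_\pi\varphi(m_i^\pi)\Bigr).
\end{equation}

Now let $j\in N(i)$ have $y_j>0$, and let $u$ be its owner. Among the selections that do not colour $v$, those that change $y_iw_j$ are the selections of the entries of $(N(i)\cup N(j)\cup L(u))\setminus L(v)$, and they set it to $0$. The set $N(i)\cup N(j)$ meets $L(v)$ only in $i$, and meets $L(u)$ only in $j$. So these selections have total rate
\[s_i+s_j-w(N(i)\cap N(j))+W_u-w_i-w_j .\]
A multiplication multiplies $y_iw_j$ by $m_i^\pi m_j^\pi$. By \eqref{eq:zeta}, the logarithmic derivative of $y_iw_j$ along the curve is at most
\[s_i+s_j+W_u-\sum_\pi\rho_\pi(m_i^\pi+m_j^\pi-2).\]
Since $w_i+w_j\le1$, the contribution to $\cL_v(y_iw_j)$ is at most
\begin{equation}\label{eq:edge}
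y_iw_j\Bigl(1+w(N(i)\cap N(j))+\sum_\pi\rho_\pi(m_i^\pi-1)(m_j^\pi-1)\Bigr).
\end{equation}
We add \eqref{eq:entropy} to the sum of \eqref{eq:edge} over $j$, and use $y_i=\zeta_vw_i$. The contribution to $-\cL_v\gamma_i$ is then at most $\zeta_v\bigl(2d_i+t_i+\sum_\pi\rho_\pi g_i^\pi\bigr)$.

It remains to treat the drops. The drop of $i$ decreases $\gamma_i$ by at most $\Lambda y_i-y_is_i=\zeta_v(\Lambda w_i-d_i)$. The drop of $j\in N(i)$ increases $\gamma_i$ by $\zeta_vw_iw_j$, and other drops leave it unchanged. Thus every drop $\pi$ satisfies $-\delta_\pi\gamma_i\le\zeta_vg_i^\pi$. Summing over all the operations and using \eqref{eq:adjust}, we obtain
\[-\cL_v\gamma_i\le(B+2)\zeta_vd_i=(B+2)y_is_i\le(B+2)\Lambda y_i .\]
The claim follows from the choice of $c$.

\begin{claim}\label{cl:jumps}
Let $v$ be open. Every move $\pi$ that does not colour $v$ satisfies $|\delta_\pi\eta_v|\le\Delta^{-0.45}$, and $\sum^v_\pi\rho_\pi|\delta_\pi\eta_v|\le\Delta^{0.3}Y_v$.
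\end{claim}

A move multiplies each $y_j$ and $w_j$ with $j\in T_\pi$ by a number in $[0,M]$, and fixes the others. On $[0,M\Delta^{-3/4}]$ we have $0\le h'\le2\Lambda$. By \eqref{eq:tidy}, it follows that $|\delta_\pi\gamma_i|\le2\Lambda|\delta_\pi y_i|+My_i|\delta_\pi s_i|$. Since $c\le 2c\Lambda\le1$, this gives
\begin{equation}\label{eq:jump}
|\delta_\pi\eta_v|\le M^2\Bigl(y(L(v)\cap T_\pi)+\sum_{i\in L(v)}y_i\,w(N(i)\cap T_\pi)\Bigr).
\end{equation}
The set $T_\pi$ has at most $M$ entries in each list, except the list of the vertex coloured by $\pi$, if any. So if $\pi$ does not colour $v$, then $|L(v)\cap T_\pi|\le M$, and at most $M\Delta+\Delta$ edges join $L(v)$ to $T_\pi$. Hence
\[|\delta_\pi\eta_v|\le M^2\bigl(M\Delta^{-3/4}+2M\Delta\cdot\Delta^{-3/2}\bigr)\le3\Delta^{-0.47}\le\Delta^{-0.45}.\]
An entry $j\in L(u)$ with $y_j>0$ is touched at total rate at most $s_j+W_u+\Lambda^4\le2\Delta^{1/4}$. Summing \eqref{eq:jump} with the rates therefore gives at most $2M^2\Delta^{1/4}(1+\Lambda)Y_v\le\Delta^{0.3}Y_v$. This proves the claim.

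\begin{claim}\label{cl:phi}
Every vertex $v$ satisfies $\cL\Phi_v\le-Y_v\Phi_v/2$.
\end{claim}

We use that $e^x-1\le x+x^2$ and $|e^x-1|\le2|x|$ for $|x|\le1$. Let $u$ be open. A move that colours $u$ sets $Q_u$ to $0$, and any other move multiplies it by $e^{-\delta_\pi\eta_u}$. By \eqref{eq:zeta} and Claims~\ref{cl:drift} and~\ref{cl:jumps},
\begin{equation}\label{eq:Q}
\frac{\cL Q_u}{Q_u}\le\dot\zeta_u-W_u-\cL_u\eta_u+{\sum_\pi}^{u}\rho_\pi(\delta_\pi\eta_u)^2
\le\pth{-1+\tfrac14+\Delta^{-0.15}}Y_u\le-\frac{Y_u}2 .
\end{equation}
Claim~\ref{cl:jumps} also gives
\begin{equation}\label{eq:Qvar}
\sum_\pi\rho_\pi|\delta_\pi Q_u|\le\bigl(W_u+2\Delta^{0.3}Y_u\bigr)Q_u\le3\Delta^{0.3}Y_uQ_u .
\end{equation}

If $v$ is not open, then $\Phi_v$ remains $0$ and there is nothing to prove. So let $v$ be open, and write $E_v\coloneqq b\sum_{u\in N_G(v)}Y_uQ_u$. A move colours at most one vertex, and $Q_u\le1$ for every $u$. So every move satisfies
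\[b\,|\delta_\pi R_v|\le b\bigl(1+2\Delta\cdot\Delta^{-0.45}\bigr)\le3\Delta^{-0.35}.\]
The moves omitted from $\cL_v$ have total rate $W_v\le Y_v$, so \eqref{eq:Q} yields
\[b\,\cL_vR_v\le b\,\cL R_v+3\Delta^{-0.35}Y_v\le-\frac{E_v}2+3\Delta^{-0.35}Y_v .\]
A move that does not colour $v$ multiplies $\Phi_v$ by $e^{X_\pi}$, where $X_\pi\coloneqq-\delta_\pi\eta_v+b\,\delta_\pi R_v$. We have $|X_\pi|\le4\Delta^{-0.35}$. By Claim~\ref{cl:jumps} and \eqref{eq:Qvar}, we also have $\sum^v_\pi\rho_\pi|X_\pi|\le3\Delta^{0.3}(Y_v+E_v)$. Therefore
\begin{align*}
\frac{\cL\Phi_v}{\Phi_v}
&\le\dot\zeta_v-W_v-\cL_v\eta_v+b\,\cL_vR_v+{\sum_\pi}^{v}\rho_\pi X_\pi^2\\
&\le-\frac34Y_v-\frac{E_v}2+3\Delta^{-0.35}Y_v+12\Delta^{-0.05}(Y_v+E_v)
\le-\frac{Y_v}2 ,
\end{align*}
which proves the claim.

\medskip\noindent\emph{Painter's choice.}
Consider the tidy states $\sigma$ such that $Z_S(\Phi(\sigma))\ge Z(p)$ for every $S\subseteq V(G)$. By Lemma~\ref{lem:shearer}(b), these are exactly the tidy states for which $\Phi(\sigma)$ is safe and $Z(\Phi(\sigma))\ge Z(p)$. They form a compact set, which is non-empty by Claims~\ref{cl:tidy} and~\ref{cl:start} and Lemma~\ref{lem:shearer}(c). Let $\sigma=(I,y,\zeta)$ maximise $Z(\Phi)$ over this set.

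Suppose that $y\ne0$. By Claim~\ref{cl:phi}, the vector $\cL\Phi$ is non-positive and has a negative coordinate. Every coordinate of $\nabla Z\coloneqq\nabla Z(\Phi(\sigma))$ is negative, so
\[
\langle\nabla Z,\dot\Phi\rangle+\sum_\pi\rho_\pi\langle\nabla Z,\delta_\pi\Phi\rangle
=\langle\nabla Z,\cL\Phi\rangle>0 .
\]
If $\langle\nabla Z,\dot\Phi\rangle>0$, then for small $\theta>0$ the vector $\Phi(\sigma(\theta))$ is safe and has a larger value of $Z$.

Otherwise $\langle\nabla Z,\delta_\pi\Phi\rangle>0$ for some move $\pi$. The owners of the entries of $T_\pi$ lie in a ball of radius $M$ in $G$. So $\pi$ changes $Q$ only within distance $M+1$ of the centre of that ball, and changes $\Phi$ only within distance $M+2$. The latter set is a clique of $D$. By Lemma~\ref{lem:shearer}(d), the move $\pi$ leads to a state where $\Phi$ is safe and $Z(\Phi)$ is larger.

In both cases, Claim~\ref{cl:tidy} and Lemma~\ref{lem:shearer}(c) provide a tidy state that contradicts the choice of $\sigma$. Hence $y=0$. Every open vertex then has $\eta_v=0$ and $1\ge Q_v=e^{\zeta_v-1}\ge1$. Painter plays $I$, after which the uncoloured vertices are the open ones. The new vector \eqref{eq:p} is exactly $\Phi(\sigma)$, which is safe. This ends the proof.
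\end{proof}

\section{Graphs of bounded chromatic number}\label{sec:chromatic}

We return to the setting of Bradshaw and Zeng \cite{BrZe24}. Here an adjustment can be written down explicitly, which makes the proof self-contained and gives a good dependence on the number of colours. It is enough that every neighbourhood be $r$-colourable. The multipliers below are a form of those used by Johansson for such graphs; see the exposition in \cite{BGG18}.

\begin{thm}\label{thm:chromatic}
There is an absolute constant $C$ such that the following holds for every $r\ge1$. If $G$ has maximum degree $\Delta\ge2$ and every neighbourhood in $G$ induces an $r$-colourable graph, then
\[\chDPP(G)\le C\ln(2r)\frac{\Delta}{\ln\Delta}.\]
\end{thm}

\begin{proof}
If $\Delta<\Delta_0$ or $r>\Delta^{1/100}$, the greedy bound suffices, provided that $C$ is large enough. Otherwise, we check the hypothesis of Proposition~\ref{prop:main} with $B=\ln r$.

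Let $H$ be a cover of $G$ with positive weights satisfying $s_i\le\Lambda$. For each entry $z$ with $N(z)\ne\varnothing$, a proper $r$-colouring of the neighbourhood of its owner partitions $N(z)$ into $r$ independent sets, some of which may be empty. For each of these sets, take the multiplication with support $N(z)$ and rate $w_z/r$ whose multiplier is $r$ on that set and $0$ on the rest of $N(z)$. These operations have range at most $M$, and the supports containing an entry $i$ have total rate $s_i\le\Lambda^4$.

Average over the $r$ operations attached to $z$. For $i\in N(z)$, the mean of $m_i$ is $1$ and the mean of $\varphi(m_i)$ is $\ln r$. For adjacent $i,j\in N(z)$, we always have $m_im_j=0$, so the mean of $(m_i-1)(m_j-1)$ is $-1$. Consequently
\[
\sum_\pi\rho_\pi g_i^\pi=\sum_{z\in N(i)}w_zw_i\bigl(\ln r-w(N(i)\cap N(z))\bigr)=d_i\ln r-t_i ,
\]
and \eqref{eq:adjust} holds with $B=\ln r$.
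\end{proof}

By the lower bound of \cite{Ber16}, the complete bipartite graph $K_{\Delta,\Delta}$ has DP-paint number $\Omega(\Delta/\ln\Delta)$. So, for each fixed $r\ge2$, the largest DP-paint number of an $r$-colourable graph of maximum degree $\Delta$ is $\Theta(\Delta/\ln\Delta)$.

\section{Discussion}

\subsection{Why adaptivity does no harm}
A direct application of the Local Lemma to the whole game fails, because one random choice by Painter may influence all of Lister's later moves. Applying it round by round does not help either. A round may offer a vertex a single entry, and then there is no concentration to exploit. The invariant that $p$ is safe avoids both difficulties. It lets a vertex be unlucky in some rounds, and it refers only to the current position.

The same invariant copes with the fact that an adjustment may depend on the entire weighted cover. Only the individual moves need to be local, and only their combined first-order effect needs to have the right sign. When Lister spends all his tokens at once, Proposition~\ref{prop:main} gives another derivation of the offline theorem of \cite{OAI26} from Lemma~\ref{lem:adjust}, with no iteration of colouring rounds.

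\subsection{Possible improvements}
We have not optimised the constants. For large $\Delta$, the constant in Theorem~\ref{thm:main} is linear in the constant $B$ of Lemma~\ref{lem:adjust}, so any better dependence on $r$ in that lemma carries over to the game. Linear dependence on $r$ is known for fractional colouring \cite{DDMNS26}. Painter's strategy involves a global maximisation, and we do not claim that it is efficient.

Two questions are not settled here. Theorem~\ref{thm:chromatic} bounds the ordinary paint number of $r$-colourable graphs by $O_r(\Delta/\ln\Delta)$, but the matching lower bound is specific to DP-colouring. Also, Corollary~\ref{cor:F} does not decide whether $\chDPP=O(\chDP)$ holds for all graphs.

\end{document}
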